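\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[all]{xy}
\usepackage[margin=1.1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rmks}[thm]{Remarks}

\newcommand{\frakW}{\mathfrak{W}}
\newcommand{\frakV}{\mathfrak{V}}
\newcommand{\calA}{\mathcal{A}}
\newcommand{\calB}{\mathcal{B}}
\newcommand{\calC}{\mathcal{C}}
\newcommand{\calD}{\mathcal{D}}
\newcommand{\calL}{\mathcal{L}}
\newcommand{\calT}{\mathcal{T}}
\newcommand{\Cat}{\mathbf{Cat}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Lax}{Lax}
\DeclareMathOperator{\st}{st}
\DeclareMathOperator*{\colim}{colim}

\title{Bicategories of fractions from towers:\\ a short proof of existence and universality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
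\maketitle

\begin{abstract}
This paper gives a short proof of the theorem of Pronk and Scull that a class of arrows satisfying their weak fractions conditions admits a bicategory of fractions, universal with respect to pseudo, lax and oplax transformations. We adjoin adjoint inverses freely and compute the cells of the resulting 2-category with a sequential colimit. Spans and their 2-cell diagrams then inherit a bicategory structure from this 2-category, so that well-definedness, interchange and associativity coherence require no calculations with fractions. We also recover the explicit formulas for the composition operations.
\end{abstract}

\section{Introduction}
The aim of this paper is to simplify the proof of the basic theorem on bicategories of fractions. Pronk \cite{Pr} extended the calculus of fractions of Gabriel and Zisman \cite{GZ} to a class $\frakW$ of arrows in a bicategory $\calB$. Pronk and Scull \cite[Section 3]{PS} then showed that $\frakW$ need not be closed under composition. Under their conditions {\bf [WB1]}--{\bf [WB5]}, spans and equivalence classes of 2-cell diagrams still form a bicategory $\calB(\frakW^{-1})$, and it has the universal property of a localization.

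Both papers begin by defining the operations on representatives, using chosen squares and liftings. One must then show that these operations respect the equivalence relation and satisfy the axioms of a bicategory. This takes three appendices in \cite{PS}, and the universal property there rests on the proof in \cite{Pr}. Parts of this work have been simplified. Tommasini \cite{To1} showed that most of the choices are immaterial. Bustillo Vazquez, Pronk and Szyld \cite{BPS} streamlined the axioms and identified the hom-categories of Pronk's bicategory with filtered pseudo-colimits, which accounts for vertical composition. Under additional hypotheses on $\frakW$ there are easier constructions, due to Abbad and Vitale \cite{AV} and Roberts \cite{Ro}.

We treat the general case by working in the opposite order. Freely adjoining adjoint inverses gives a strict 2-category $\calL$ whose universal property is formal. What has to be proved is that every arrow, 2-cell and equation in $\calL$ comes from $\calB$ after precomposition with an arrow of $\frakW$. Each such assertion involves finitely many cells, so we may assume that $\calB$ is countable. We can then list all instances of the fractions conditions and solve them one at a time along a tower
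$$X=X_0\longleftarrow X_1\longleftarrow X_2\longleftarrow\cdots$$
of arrows in $\frakW$. The conditions say precisely that $\colim_n\calB(X_n,-)$ sends each arrow of $\frakW$ to an essentially surjective, full and faithful functor, and a Yoneda argument identifies this colimit with $\calL(X,-)$. A tower has no relations between its arrows, so no two choices ever have to be compared. We use no result on fractions from the papers above. Apart from elementary category theory, we assume only the coherence results recalled in Section~\ref{coherence}.

Several ingredients are borrowed. The principle that a suitable colimit of representables computes the homs of a localization, once it inverts the given arrows, is used by Cisinski \cite[Section 7.2]{Ci}. For sequential colimits it appears in the work of Ganatra, Pardon and Shende on $A_\infty$-categories \cite{GaPaSh}; see also \cite[Section 4.6]{OT}. A recent instance of calculating fractions by way of the free localization of an ordinary category is \cite[Section 2.10]{CJMR}. The tower is a form of the small object argument, and the reduction to the countable case is the usual L\"owenheim--Skolem argument. Our treatment of transformations is a case of Kelly's doctrinal adjunction \cite{Ke}. Our contribution is to combine these into a proof of the full theorem of \cite{PS}.

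Section~\ref{conditions} states the conditions and the background on bicategories. In Section~\ref{free} we construct $\calL$ and compute its cells. In Section~\ref{fractions} we identify these cells with fractions and prove the main result, Theorem~\ref{main}. Section~\ref{formulas}, which is not needed for that proof, shows that our operations are the ones defined in \cite{PS}.

\section{The Conditions and Some Background}\label{conditions}
In this section we extract the consequences of the fractions conditions that we need, and collect some general facts. We write juxtaposition for composition of arrows and for whiskering, $\cdot$ for vertical composition and $*$ for horizontal composition. As coherence permits, we omit from formulas the associators and unitors of a given bicategory and the constraint cells of a given homomorphism. We assume the axiom of choice and work in a universe in which $\calB$ is small.

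\subsection{The Fractions Conditions}
The conditions of \cite{PS} on a class $\frakW$ of arrows in $\calB$ are the following.
\begin{itemize}
\item {\bf [WB1]} $\frakW$ contains the identity arrows.
\item {\bf [WB2]} If $w,v\in\frakW$ are composable, then $wvu\in\frakW$ for some arrow $u$.
\item {\bf [WB3]} If $w\in\frakW$ and $f$ have the same codomain, there is an invertible 2-cell $wh\Rightarrow fv$ for some $h$ and some $v\in\frakW$.
\item {\bf [WB4]} If $w\in\frakW$, every $\alpha\colon wf\Rightarrow wg$ has a {\em lifting}: a pair $(v,\beta)$ with $v\in\frakW$, $\beta\colon fv\Rightarrow gv$ and $w\beta=\alpha v$. For two liftings $(v_1,\beta_1)$, $(v_2,\beta_2)$ of $\alpha$ there are arrows $x_i$ with $v_ix_i\in\frakW$ and an invertible $\varepsilon\colon v_1x_1\Rightarrow v_2x_2$ such that $g\varepsilon\cdot\beta_1x_1=\beta_2x_2\cdot f\varepsilon$.
\item {\bf [WB5]} An arrow isomorphic to an arrow of $\frakW$ is in $\frakW$.
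\end{itemize}
Part (1) of the next lemma is an observation of Tommasini recorded in \cite{PS}.

\begin{lma}\label{basic}
Let $\frakW$ satisfy {\bf [WB1]}--{\bf [WB5]}.
\begin{enumerate}
\item If $w\in\frakW$ and $\beta,\beta'\colon f\Rightarrow g$ satisfy $w\beta=w\beta'$, then $\beta v=\beta'v$ for some $v\in\frakW$.
\item If $p$ is a finite composite of arrows in $\frakW$, then $pr\in\frakW$ for some arrow $r$.
\end{enumerate}
\end{lma}

\begin{proof}
(1) Comparing the liftings $(1,\beta)$ and $(1,\beta')$ of $w\beta$ gives $v\in\frakW$ and an invertible $\varepsilon\colon v\Rightarrow v'$ with $g\varepsilon\cdot\beta v=\beta'v'\cdot f\varepsilon=g\varepsilon\cdot\beta'v$. Cancel $g\varepsilon$.

(2) Use induction on the length: if $w,pr\in\frakW$, then {\bf [WB2]} gives $r'$ with $wprr'\in\frakW$.
\end{proof}

Thus $\frakW$ can {\em solve} three kinds of {\em problems}. In each of them $w\in\frakW$ is given, and a solution must have $v\in\frakW$. We say that the problem is posed {\em at} the domain of $f$.
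\begin{center}
\begin{tabular}{lll}
& Problem & Solution\\[2pt]
{\bf [P0]} & $f$ with the same codomain as $w$ & $v$, $h$ and an invertible $wh\Rightarrow fv$\\
{\bf [P1]} & $\alpha\colon wf\Rightarrow wg$ & $v$ and $\beta\colon fv\Rightarrow gv$ with $w\beta=\alpha v$\\
{\bf [P2]} & $\beta,\beta'\colon f\Rightarrow g$ with $w\beta=w\beta'$ & $v$ with $\beta v=\beta'v$
\end{tabular}
\end{center}

\subsection{Strictification and Transport of Structure}\label{coherence}
An {\em icon} $\omega\colon S\Rightarrow S'$ between homomorphisms that agree on objects is a family of 2-cells $\omega_f\colon Sf\Rightarrow S'f$, natural in $f$ and compatible with the constraint cells. Call a homomorphism an {\em icon equivalence} if it is the identity on objects and an equivalence on each hom-category. We use two standard results.
\begin{itemize}
\item An icon equivalence $S$ has a {\em pseudo-inverse}: an icon equivalence $R$ with invertible icons $RS\cong1$ and $SR\cong1$ \cite[Section 4]{La}.
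\item For each bicategory $\calB$ there are a 2-category $\st\calB$ and icon equivalences $I_\calB\colon\calB\to\st\calB$ and $E_\calB\colon\st\calB\to\calB$ with $E_\calB I_\calB=1$. Every homomorphism from $\calB$ to a 2-category is $F'I_\calB$ for a unique 2-functor $F'$. (The arrows of $\st\calB$ are paths in $\calB$, $I_\calB$ includes the paths of length one, and $E_\calB$ composes paths.) See \cite[Section 4.10]{GPS} and \cite{Ca}.
\end{itemize}

For homomorphisms $F,G\colon\calC\to\calD$, let $\Lax(F,G)$ be the category of lax transformations and modifications. A lax transformation $\sigma$ has components $\sigma_X\colon FX\to GX$ and cells $\sigma_h\colon Gh\,\sigma_X\Rightarrow\sigma_Y\,Fh$ for $h\colon X\to Y$. By naturality, the invertibility of $\sigma_h$ depends only on the isomorphism class of $h$. For a class $\frakV$ of arrows, $\Lax_\frakV(F,G)$ is the full subcategory of those $\sigma$ with $\sigma_w$ invertible for all $w\in\frakV$.

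\begin{lma}\label{invariance}
Let $S,S'\colon\calC'\to\calC$ and $F,G\colon\calC\to\calD$ be homomorphisms. An invertible icon $S\cong S'$ induces an isomorphism $\Lax(FS,GS)\cong\Lax(FS',GS')$ that commutes with restriction from $\Lax(F,G)$. If $S$ is an icon equivalence, restriction $\Lax(F,G)\to\Lax(FS,GS)$ is an isomorphism.
\end{lma}

\begin{proof}
Given the icon $\omega$, conjugate each cell $\sigma_f$ by $F\omega_f$ and $G\omega_f$, and leave all components unchanged. This commutes with restriction by naturality. If $R$ is a pseudo-inverse of $S$, it follows that in
$$\Lax(F,G)\to\Lax(FS,GS)\to\Lax(FSR,GSR)\to\Lax(FSRS,GSRS)$$
both composites of two consecutive functors are isomorphisms. Hence all three functors are.
\end{proof}

The next lemma is the familiar transport of structure. Note that its data are subject to no axioms.

\begin{lma}\label{transport}
Let $\calL$ be a 2-category. Let $\calC$ be a directed graph on the same objects, with a chosen loop $1_A$ at each object and a chosen edge $t\circ s\colon A\to C$ for all edges $s\colon A\to B$, $t\colon B\to C$. Suppose given an arrow $Ps\colon A\to B$ of $\calL$ for each edge $s\colon A\to B$, and invertible 2-cells
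$$\mu_{t,s}\colon Pt\,Ps\Rightarrow P(t\circ s),\qquad \mu_A\colon1_A\Rightarrow P1_A.$$
Then $\calC$ becomes a bicategory whose 2-cells $s\Rightarrow s'$ are the 2-cells $Ps\Rightarrow Ps'$, and $(P,\mu)$ becomes a homomorphism $\calC\to\calL$.
\end{lma}

\begin{proof}
Compose vertically as in $\calL$, and horizontally by $\varphi\circ\theta=\mu_{t',s'}\cdot(\varphi*\theta)\cdot\mu_{t,s}^{-1}$. This is functorial. For each formal bracketing $b$ of a path $s_1,\dots,s_n$, possibly with identities inserted, iterating $\mu$ gives an invertible $\mu_b\colon Ps_n\cdots Ps_1\Rightarrow Pb$. Define the associators and unitors to be the appropriate cells $\mu_{b'}\cdot\mu_b^{-1}$. They are natural, because $\mu_b$ conjugates the $b$-bracketed composite of 2-cells $\theta_i$ into $\theta_n*\cdots*\theta_1$. Cells of the form $\mu_{b'}\cdot\mu_b^{-1}$ are closed under whiskering and vertical composition, so the two sides of the pentagon, or of the triangle, are the same such cell. The homomorphism axioms for $P$ are the definitions of the associators and unitors.
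\end{proof}

\section{The Free Localization}\label{free}
In this section we adjoin adjoint inverses to a 2-category and describe the result. Let $\calA$ be a 2-category and $\frakV$ a class of its arrows. Let $K\colon\calA\to\calL=\calL(\calA,\frakV)$ be obtained by freely adjoining, for each $w\in\frakV$, an arrow $w^*$ and invertible 2-cells $\eta_w\colon1\Rightarrow w^*\,Kw$ and $\epsilon_w\colon Kw\,w^*\Rightarrow1$, subject to the triangle identities. This is a pushout in the category of 2-categories and 2-functors. The objects of $\calL$ are those of $\calA$, and its arrows are composites of arrows $Kf$ and $w^*$. By definition:
\begin{itemize}
\item[{\bf [U]}] To extend a 2-functor $F$ on $\calA$ along $K$ to a 2-functor on $\calL$ is to complete each $Fw$, for $w\in\frakV$, to an adjoint equivalence.
\end{itemize}

\subsection{Extending Transformations}
We first show that {\bf [U]} also governs transformations. No conditions on $\frakV$ are needed for this.

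\begin{prop}\label{extension}
For homomorphisms $F,G$ from $\calL$ to a bicategory $\calD$, restriction along $K$ is an isomorphism $\Lax(F,G)\to\Lax_\frakV(FK,GK)$. Under it, pseudo transformations correspond to pseudo transformations.
\end{prop}

\begin{proof}
Fix arrows $\sigma_X\colon FX\to GX$. Let $\calT$ be the following 2-category on the objects of $\calL$. An arrow $X\to Y$ is a pair $(h,\tau)$ with $h\colon X\to Y$ in $\calL$ and $\tau\colon Gh\,\sigma_X\Rightarrow\sigma_Y\,Fh$. A 2-cell $(h,\tau)\Rightarrow(h',\tau')$ is a 2-cell $\theta\colon h\Rightarrow h'$ with $(\sigma_Y\,F\theta)\cdot\tau=\tau'\cdot(G\theta\,\sigma_X)$. Arrows compose by pasting,
\begin{equation}\label{paste}
(k,\tau')(h,\tau)=\bigl(kh,\ (\tau'\,Fh)\cdot(Gk\,\tau)\bigr),
\end{equation}
which is strictly associative and unital because composition in $\calL$ is. Lax transformations $F\Rightarrow G$ with components $\sigma_X$ are exactly the 2-functors $\calL\to\calT$ that are sections of the projection. Lax transformations $FK\Rightarrow GK$ with these components are the 2-functors $\calA\to\calT$ that lift $K$. So by {\bf [U]}, extending a transformation $\sigma\colon FK\Rightarrow GK$ amounts to completing each $e=(Kw,\sigma_w)$ to an adjoint equivalence in $\calT$ lying over $(Kw,w^*,\eta_w,\epsilon_w)$.

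Suppose that such a completion exists, with inverse arrow $e^*=(w^*,\tau^*)$. Then $e^*e$ and $ee^*$ have invertible second components. By (\ref{paste}), $Gw^*\,\sigma_w$ is split monic and $\sigma_w\,Fw^*$ is split epic. Whiskering with an equivalence is fully faithful, so $\sigma_w$ is invertible.

Conversely, suppose that $\sigma_w$ is invertible. By (\ref{paste}), composing with $e$ acts on second components by whiskering with the equivalence $FKw$ and composing with an invertible cell. This operation is bijective and reflects invertibility. Hence there is exactly one $\tau^*$ for which $\eta_w$ is a 2-cell $1\Rightarrow e^*e$, and this $\tau^*$ is invertible. The same operation turns the equation saying that $\epsilon_w$ is a 2-cell $ee^*\Rightarrow1$ into the equation saying that $\epsilon_w\,Kw$ is a 2-cell $ee^*e\Rightarrow e$. The latter holds because $\epsilon_w\,Kw=(Kw\,\eta_w)^{-1}$. So $e$ has exactly one completion. This proves bijectivity on transformations. The extension of a pseudo transformation has invertible cells at all $Kf$ and $w^*$, so it is pseudo.

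Finally, let $\sigma,\sigma'\colon F\Rightarrow G$, and let $m$ be a modification between their restrictions. The equation $\sigma'_h\cdot(Gh\,m_X)=(m_Y\,Fh)\cdot\sigma_h$ holds for a class of arrows $h$ that contains all $Kf$ and is closed under composition and isomorphism. In particular it holds for $w^*\,Kw\cong1$. Given the equation for $Kw$, the equation for $w^*\,Kw$ is the equation for $w^*$, whiskered with $FKw$ and composed with $Gw^*\,\sigma_w$. So it holds for $w^*$, and hence for every arrow of $\calL$.
\end{proof}

\subsection{Computing Cells with a Tower}
We come to the central step of the proof.

\begin{prop}\label{tower}
Suppose that $\frakV$ contains the identities and that all problems {\bf [P0]}--{\bf [P2]} for $\frakV$ have solutions. Then each of the following holds for some finite composite $p$ of arrows in $\frakV$, depending on the given data.
\begin{enumerate}
\item Given an arrow $h$ of $\calL$, we have $h\,Kp\cong Kf$ for some $f$.
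\item Given $\theta\colon Kf\Rightarrow Kg$, we have $\theta\,Kp=K\beta$ for some $\beta\colon fp\Rightarrow gp$, which can be taken invertible if $\theta$ is.
\item Given $\beta,\beta'\colon f\Rightarrow g$ with $K\beta=K\beta'$, we have $\beta p=\beta'p$.
\end{enumerate}
\end{prop}

\begin{proof}
{\em Reduction to the countable case.} Call a countable sub-2-category $\calA'\subseteq\calA$ {\em closed} if all problems for $\frakV\cap\calA'$ in $\calA'$ have solutions in $\calA'$. Any countable set of cells lies in a closed one: generate a sub-2-category, add a solution to each of its countably many problems (including the inverse cell for {\bf [P0]}), repeat, and take the union. So $\calA$ is the directed union of its closed sub-2-categories, and by {\bf [U]}, $\calL$ is the directed colimit of the $\calL(\calA',\frakV\cap\calA')$. Directed colimits are computed on the sets of cells. The cells and equations given in (1)--(3) therefore already occur for some closed $\calA'$, and we may assume that $\calA$ is countable.

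{\em The tower.} Fix an object $X=X_0$, and a surjection $m\mapsto(n_m,k_m)$ from $\mathbb N$ to $\mathbb N\times\mathbb N$ with $n_m\le m$. We construct arrows $t_m\colon X_{m+1}\to X_m$ in $\frakV$ recursively. Once $X_m$ is defined, list the problems at $X_m$ in a sequence, allowing repetitions. Take problem number $k_m$ at $X_{n_m}$, precompose it with the composite $X_m\to X_{n_m}$, and let $t_m$ be the arrow $v$ in a solution. In this way every problem at every $X_n$ is solved further along the tower.

Define 2-functors $H\colon\calA\to\Cat$ and $M\colon\calL\to\Cat$ by the ordinary sequential colimits
$$H(Y)=\colim_n\calA(X_n,Y),\qquad M(Y)=\colim_n\calL(X_n,Y),$$
taken along precomposition with $t_n$ and $Kt_n$. Write $[f]$ for the class of $f$ in a colimit. Every object, morphism and equation in such a colimit occurs at a finite stage. Hence for $w\in\frakV$ the functor $H(w)$ is essentially surjective by the solutions to {\bf [P0]}, full by those to {\bf [P1]}, and faithful by those to {\bf [P2]}. By {\bf [U]}, $H$ extends to a 2-functor $\overline H\colon\calL\to\Cat$.

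{\em The Yoneda argument.} Consider the functors
$$\xymatrix@C=3.5em{\calL(X,Y)\ar[r]^{\iota}&M(Y)\ar@<.6ex>[r]^{\psi}&H(Y).\ar@<.6ex>[l]^{\phi}}$$
Here $\iota$ is the colimit injection, which is an equivalence because every $Kt_n$ is one. The functor $\phi$ is induced by $K$. The functor $\psi$ sends $h\colon X_n\to Y$ to $\overline H(h)[1_{X_n}]$, and acts likewise on 2-cells. It is well defined because $H(t_n)[1_{X_{n+1}}]=[t_n]=[1_{X_n}]$. Clearly $\psi\phi=1$.

The functors $\phi$ form a 2-natural transformation $\overline HK\Rightarrow MK$. By Proposition~\ref{extension} it extends to a pseudo transformation $\overline H\Rightarrow M$. Evaluating its cell at $h\colon X\to Y$ on the object $[1_X]$ gives an isomorphism
$$\iota(h)=M(h)\,\phi[1_X]\ \cong\ \phi\,\overline H(h)[1_X]=\phi\psi\iota(h),$$
natural in $h$. Since $\iota$ is an equivalence, $\phi\psi\cong1$. Thus $\phi$ is an equivalence.

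Now apply this to data with domain $X$. Essential surjectivity, fullness and faithfulness of $\phi$ give (1), (2) and (3) respectively, with $p=t_0\cdots t_n$ for large $n$. For the last clause of (2), note that $\phi$ reflects isomorphisms, and that an isomorphism in $H(Y)$ is invertible at a finite stage.
\end{proof}

From now on, let $\frakW$ be a class of arrows in a bicategory $\calB$ satisfying {\bf [WB1]}--{\bf [WB5]}. Put $\calA=\st\calB$, let $\frakV$ consist of the arrows isomorphic to $I_\calB w$ for some $w\in\frakW$, and let
$$Q=KI_\calB\colon\calB\to\calL=\calL(\calA,\frakV).$$
This homomorphism sends the arrows of $\frakW$ to equivalences.

\begin{cor}\label{local}
Statements {\rm (1)--(3)} of Proposition~\ref{tower} hold with $Q$ in place of $K$ and with $p\in\frakW$.
\end{cor}

\begin{proof}
Since $I_\calB$ is an icon equivalence, the solvability of {\bf [P0]}--{\bf [P2]} passes from $\frakW$ to $\frakV$, so the proposition applies. Its conclusions persist when $p$ is replaced by an isomorphic arrow or precomposed with another arrow. They therefore pass back to $\calB$ with $p$ a finite composite of arrows in $\frakW$, and by Lemma~\ref{basic}(2) we can arrange that $p\in\frakW$.
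\end{proof}

\section{The Bicategory of Fractions}\label{fractions}
We now match the cells of $\calL$ with fractions. Conditions similar to those of Corollary~\ref{local} are used in \cite{Pr,To3} to recognize a bicategory of fractions that is already known to exist. Here they serve to construct it. The cells are those of \cite{Pr,PS}.

A {\em span} $s=(w,f)\colon A\to B$ is a diagram $A\stackrel{w}{\longleftarrow}C\stackrel{f}{\longrightarrow}B$ with $w\in\frakW$. A {\em 2-cell diagram} $(u,u',\alpha,\beta)$ from $s$ to $s'=(w',f')$ is a diagram
$$\xymatrix@C=4em{&C\ar[dl]_w\ar[dr]^f\\
A\ar@{}[r]|{\Downarrow\alpha}&D\ar[u]_u\ar[d]^{u'}\ar@{}[r]|{\Downarrow\beta}&B\\
&C'\ar[ul]^{w'}\ar[ur]_{f'}}$$
in $\calB$ with $wu\in\frakW$ and $\alpha$ invertible. It is {\em equivalent} to a second such diagram $(v,v',\gamma,\delta)$ if there are arrows $x,y$ with $wux\in\frakW$ and invertible 2-cells $\varepsilon\colon ux\Rightarrow vy$ and $\varepsilon'\colon u'x\Rightarrow v'y$ such that
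\begin{equation}\label{equivalent}
\gamma y\cdot w\varepsilon=w'\varepsilon'\cdot\alpha x\qquad\text{and}\qquad\delta y\cdot f\varepsilon=f'\varepsilon'\cdot\beta x.
\end{equation}

The identity span on $A$ is $(1_A,1_A)$. For composable spans $s=(w,f)$ and $t=(v,g)$, choose an invertible 2-cell $\rho\colon v\bar f\Rightarrow f\bar v$ with $w\bar v\in\frakW$. One exists by {\bf [WB3]} followed by {\bf [WB2]}, and the choice is arbitrary. Set
\begin{equation}\label{composite}
t\circ s=(w\bar v,\ g\bar f).
\end{equation}

\subsection{Identifying the 2-Cells}
When calculating in $\calL$ we omit $Q$ from the notation. For each span $s=(w,f)$ choose an arrow $Ps$ of $\calL$ and an invertible 2-cell
$$\kappa_s\colon Ps\,w\Rightarrow f.$$
This is possible because $w$ is an equivalence in $\calL$. For $s=(1,f)$ take $Ps=Qf$, with the canonical $\kappa_s$. Given 2-cells $\theta\colon Ps\Rightarrow Ps'$ and $\alpha\colon wu\Rightarrow w'u'$ in $\calL$, with $u$ and $u'$ understood, define
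$$\theta[\alpha]=(\kappa_{s'}u')\cdot(\theta*\alpha)\cdot(\kappa_s^{-1}u)\colon\ fu\Rightarrow f'u'.$$
The interchange law in $\calL$ gives
\begin{equation}\label{rules}
\theta[\alpha x]=\theta[\alpha]\,x,\qquad(\theta'\cdot\theta)[\alpha'\cdot\alpha]=\theta'[\alpha']\cdot\theta[\alpha],\qquad1_{Ps}[w\varepsilon]=f\varepsilon.
\end{equation}
Consequently, whenever the first equation of (\ref{equivalent}) holds in $\calL$, every $\theta$ satisfies
\begin{equation}\label{natural}
\theta[\gamma]\,y\cdot f\varepsilon=f'\varepsilon'\cdot\theta[\alpha]\,x.
\end{equation}
If $\alpha$ is invertible and $wu\in\frakW$, then $\theta\mapsto\theta[\alpha]$ is a bijection onto the 2-cells $fu\Rightarrow f'u'$ of $\calL$, since it whiskers with an equivalence and composes with invertible cells. We may therefore define the {\em value} of a 2-cell diagram $(u,u',\alpha,\beta)$ to be the unique $\theta$ with $\theta[\alpha]=\beta$ in $\calL$.

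\begin{prop}\label{cells}
Every 2-cell $Ps\Rightarrow Ps'$ is the value of a 2-cell diagram. Two diagrams have the same value if and only if they are equivalent.
\end{prop}

\begin{proof}
Let $\theta\colon Ps\Rightarrow Ps'$. By {\bf [WB3]} there is an invertible $\alpha\colon wu\Rightarrow w'u'$ in $\calB$ with $u\in\frakW$. By Corollary~\ref{local}(2), $\theta[\alpha]\,p$ is the image of a 2-cell $\beta$ of $\calB$ for some $p\in\frakW$. Choose $r$ with $wupr\in\frakW$, by Lemma~\ref{basic}(2). Then $(upr,u'pr,\alpha pr,\beta r)$ has value $\theta$.

Now let $(v,v',\gamma,\delta)$ have value $\theta$. If $(u,u',\alpha,\beta)$ is equivalent to it and has value $\theta'$, then comparing (\ref{natural}) with the second equation of (\ref{equivalent}) gives $\theta[\alpha x]=\beta x=\theta'[\alpha x]$. Since $wux\in\frakW$, we get $\theta=\theta'$.

Conversely, suppose that $(u,u',\alpha,\beta)$ also has value $\theta$. By {\bf [WB3]} there is an invertible 2-cell $wux\Rightarrow wvy$ with $x\in\frakW$. As $w$ is an equivalence in $\calL$, this cell equals $w\varepsilon$ for an invertible $\varepsilon\colon ux\Rightarrow vy$ in $\calL$. As $w'$ is an equivalence too, the first equation of (\ref{equivalent}) determines an invertible $\varepsilon'$ in $\calL$. The second equation then holds in $\calL$ by (\ref{natural}). We now precompose all these data with further arrows. Two applications of Corollary~\ref{local}(2) make $\varepsilon$ and $\varepsilon'$ images of invertible 2-cells of $\calB$. Two applications of Corollary~\ref{local}(3) then make both equations hold in $\calB$. The new arrow $wux$ is still a finite composite of arrows in $\frakW$, so a last precomposition puts it in $\frakW$. The diagrams are therefore equivalent.
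\end{proof}

In particular, equivalence of 2-cell diagrams is an equivalence relation.

\subsection{The Main Theorem}
Fix one type of transformation: pseudo, lax or oplax. Let $\Hom(\calB,\calD)$ be the bicategory of homomorphisms, transformations of that type, and modifications. Let $\Hom_\frakW(\calB,\calD)$ consist of the homomorphisms that send the arrows of $\frakW$ to equivalences, the transformations $\sigma$ between them with $\sigma_w$ invertible for all $w\in\frakW$, and all modifications between these.

\begin{thm}\label{main}
Let $\frakW$ be a class of arrows in a bicategory $\calB$ satisfying {\bf [WB1]}--{\bf [WB5]}. The objects of $\calB$, the spans and the equivalence classes of 2-cell diagrams form a bicategory $\calB(\frakW^{-1})$ in which spans compose by {\rm (\ref{composite})}. The assignments $A\mapsto A$, $f\mapsto(1,f)$, $\beta\mapsto(1,1,1,\beta)$ underlie a homomorphism
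$$J\colon\calB\to\calB(\frakW^{-1})$$
that takes the arrows of $\frakW$ to equivalences. For every bicategory $\calD$ and each of the three types of transformation, restriction
$$J^*\colon\Hom(\calB(\frakW^{-1}),\calD)\to\Hom_\frakW(\calB,\calD)$$
is surjective on objects and an isomorphism on each hom-category.
\end{thm}

\begin{rmks}\leavevmode
\begin{enumerate}
\item Thus $J^*$ is a biequivalence. Being surjective on homomorphisms and bijective on transformations, it also gives the equivalence of categories stated in \cite{PS}. This holds literally when $\calD$ is a 2-category, so that transformations compose associatively, and for any $\calD$ after identifying isomorphic transformations.
\item In \cite{PS} the condition on $\sigma$ is that the corresponding homomorphism into a bicategory of cylinders sends $\frakW$ to equivalences. This is our condition. Indeed, by the calculation with (\ref{paste}) in Proposition~\ref{extension}, a square $(Fw,Gw,\sigma_w)$ is an equivalence exactly when $Fw$ and $Gw$ are equivalences and $\sigma_w$ is invertible.
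\item The size of $\calL$ does not affect the result. If $\calB$ has small hom-categories and $\frakW$ has only a set of arrows into each object, then $\calB(\frakW^{-1})$ has small hom-categories, since the spans $A\to B$ and the diagrams between them form sets.
\end{enumerate}
\end{rmks}

\begin{proof}[Proof of Theorem~\ref{main}]
{\em The bicategory.} In the notation of (\ref{composite}), $w\bar v$ is an equivalence in $\calL$. So there is a unique invertible $\mu_{t,s}\colon Pt\,Ps\Rightarrow P(t\circ s)$ with
\begin{equation}\label{mu}
\kappa_{t\circ s}\cdot(\mu_{t,s}\,w\bar v)=(\kappa_t\bar f)\cdot(Pt\,\rho^{-1})\cdot(Pt\,\kappa_s\bar v).
\end{equation}
Let $\mu_A$ be the unit constraint of $Q$. Lemma~\ref{transport} makes the spans into a bicategory $\calB(\frakW^{-1})$ with a homomorphism $P\colon\calB(\frakW^{-1})\to\calL$ that is fully faithful on hom-categories. Proposition~\ref{cells} identifies its 2-cells with the equivalence classes of 2-cell diagrams. For any arrow $h$ of $\calL$, Corollary~\ref{local}(1) gives a span $s=(w,f)$ with $hw\cong f\cong Ps\,w$, and so $h\cong Ps$. Thus $P$ is an icon equivalence.

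{\em The homomorphism $J$.} We have $P(1,f)=Qf$, and $P$ is fully faithful on hom-categories. Hence $f\mapsto(1,f)$ extends uniquely to a homomorphism $J$ with $PJ=Q$. The diagram $(1,1,1,\beta)$ has value $Q\beta$, so it represents $J\beta$. Since $P$ reflects equivalences, $Jw$ is an equivalence for $w\in\frakW$.

{\em Surjectivity of $J^*$.} Let $F\colon\calB\to\calD$ send $\frakW$ to equivalences. Write $I_\calD F=F'I_\calB$ for a 2-functor $F'\colon\st\calB\to\st\calD$. Then $F'$ sends $\frakV$ to equivalences, so $F'=F''K$ for some $F''$ by {\bf [U]}. Now
$$(E_\calD F''P)J=E_\calD F''KI_\calB=E_\calD I_\calD F=F.$$

{\em Hom-categories.} Let $F,G\colon\calB(\frakW^{-1})\to\calD$, and let $R$ be a pseudo-inverse of $P$. There is an invertible icon $RQ=RPJ\cong J$. By Lemma~\ref{invariance} and Proposition~\ref{extension}, restriction along $J$ is the composite of isomorphisms
\begin{align*}
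\Lax(F,G)\cong\Lax(FR,GR)&\cong\Lax_\frakV(FRK,GRK)\\
&\cong\Lax_\frakW(FRQ,GRQ)\cong\Lax_\frakW(FJ,GJ).
\end{align*}
Each of them matches pseudo transformations with pseudo transformations. This settles the lax and pseudo cases. For the oplax case, reverse the cells $\sigma_h$ and $\tau$ in the proofs of Lemma~\ref{invariance} and Proposition~\ref{extension}.
\end{proof}

\section{Formulas for the Composition Operations}\label{formulas}
We finish by expressing the operations of $\calB(\frakW^{-1})$ in terms of diagrams. To show that $(u,u',\alpha,\beta)$ represents $\theta$, we only have to check that $\theta[\alpha]=\beta$. Each formula below is valid for every choice of auxiliary arrows and 2-cells in $\calB$ with the stated properties.

\subsection{Vertical Composition}
Let $(u,u',\alpha,\beta)$ represent $\theta\colon(w,f)\Rightarrow(w',f')$, and let $(v,v',\gamma,\delta)$ represent a 2-cell $\theta'$ with domain $(w',f')$. Suppose that $\zeta\colon u'x\Rightarrow vy$ is invertible and $wux\in\frakW$. By (\ref{rules}), $\theta'\cdot\theta$ is represented by
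$$(ux,\ v'y,\ \gamma y\cdot w'\zeta\cdot\alpha x,\ \delta y\cdot f'\zeta\cdot\beta x).$$

\subsection{Whiskering}
Let $\theta\colon s\Rightarrow s'$ and $\varphi\colon t\Rightarrow t'$ be horizontally composable. Use the notation of (\ref{composite}) for $t\circ s$, and primed letters for $t'\circ s'$. For any $\alpha\colon w\bar vx\Rightarrow w'\bar v'x'$, substituting (\ref{mu}) and using interchange gives
\begin{equation}\label{horizontal}
(\varphi\circ\theta)[\alpha]=\varphi\bigl[\rho'^{-1}x'\cdot\theta[\alpha]\cdot\rho x\bigr].
\end{equation}
Together with (\ref{rules}), this has two consequences.
\begin{itemize}
\item Let $t=t'$, and let $(\bar vx,\bar v'x',\alpha,\beta)$ represent $\theta$. If $\tilde\beta\colon\bar fx\Rightarrow\bar f'x'$ satisfies $v\tilde\beta=\rho'^{-1}x'\cdot\beta\cdot\rho x$, then $(x,x',\alpha,g\tilde\beta)$ represents $1_t\circ\theta$.
\item Let $s=s'$, and let $(u,u',\gamma,\delta)$ represent $\varphi$. Suppose that $w\bar vx\in\frakW$, and that the invertible cells $\lambda\colon\bar vx\Rightarrow\bar v'x'$, $\varepsilon\colon\bar fx\Rightarrow uy$ and $\varepsilon'\colon u'y\Rightarrow\bar f'x'$ satisfy
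$$\rho'^{-1}x'\cdot f\lambda\cdot\rho x=v'\varepsilon'\cdot\gamma y\cdot v\varepsilon.$$
Then $(x,\,x',\,w\lambda,\,g'\varepsilon'\cdot\delta y\cdot g\varepsilon)$ represents $\varphi\circ1_s$.
\end{itemize}
The vertical composites and the left and right whiskerings constructed in \cite[Section 3]{PS} are these three formulas, for particular choices of the auxiliary data.

\subsection{Associativity 2-Cells}
A {\em cone} on composable spans $s_i=(w_i,f_i)$, $i=1,2,3$, consists of arrows $x_1,x_2,x_3$ with a common domain and invertible cells $\rho_i\colon w_{i+1}x_{i+1}\Rightarrow f_ix_i$ for $i=1,2$. Pasting the $\kappa_{s_i}$ and the $\rho_i^{-1}$ assigns to a cone $c$ an invertible cell
$$\kappa_c\colon Ps_3\,Ps_2\,Ps_1\,w_1x_1\Rightarrow f_3x_3.$$
For either bracketing $b$ of the three spans, the two chosen squares give a cone $c$ with $b=(w_1x_1,f_3x_3)$. Applying (\ref{mu}) twice gives $\kappa_b\cdot(\mu_b\,w_1x_1)=\kappa_c$.

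Let $c$ and $c'$ be the cones of the two bracketings $b$ and $b'$. Suppose that $w_1x_1y\in\frakW$, and that invertible cells $\xi_i\colon x_iy\Rightarrow x_i'y'$ form an isomorphism of cones, meaning that $f_i\xi_i\cdot\rho_iy=\rho_i'y'\cdot w_{i+1}\xi_{i+1}$ for $i=1,2$. These equations and interchange give
$$(\mu_{b'}\cdot\mu_b^{-1})[w_1\xi_1]=\kappa_{c'}y'\cdot(Ps_3\,Ps_2\,Ps_1\,w_1\xi_1)\cdot\kappa_c^{-1}y=f_3\xi_3.$$
So $(y,y',w_1\xi_1,f_3\xi_3)$ represents the associator. The cell defined in \cite[Appendix A]{PS} has this form, with the isomorphism of cones obtained in two steps through an intermediate cone. Hence the compositions and associators defined there are those of Theorem~\ref{main}, and their well-definedness and coherence follow.

\end{document}
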